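\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The classification of hyperoctahedral unitary easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
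We classify the hyperoctahedral categories of two-coloured partitions, the case left open in the classification of unitary easy quantum groups. A partition determines a walk in the Cayley tree of a free group. We show that membership in any hyperoctahedral category is decided by three conditions on this walk, which involve a normal subgroup and two relations on the edges of the tree. The triples which occur are characterised by a single invariance property. The corresponding quantum groups have the form of explicit crossed products and act faithfully and isometrically on group duals. We also determine the families which are coamenable.
\end{abstract}

\maketitle

\section*{Introduction}

Easy quantum groups were introduced by Banica and Speicher \cite{BSp} as a combinatorial framework for the `liberation' of classical compact groups. A category of partitions determines one quantum group in each dimension, and the basic problem of the theory is to find all the categories. In the orthogonal setting this programme was begun in \cite{BSp} and \cite{BCS} and completed by Raum and Weber (\cite{RW1}, \cite{RW2}). If the entries of the fundamental representation are not selfadjoint, the points of the partitions have to be coloured. An early instance appears in the work of Banica and Skalski \cite{BS}, who described the quantum isometry group of the dual of a free group (\cite{BhS}) by a unitary matrix of partial isometries and used `bulleted' partitions to study its relatives. The general notion of a unitary easy quantum group is due to Tarrago and Weber (\cite{TW1}, \cite{TW2}).

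Tarrago and Weber classified the noncrossing categories and those corresponding to classical groups, and Gromada \cite{Gro} classified the globally colourised ones. Mang and Weber settled all the categories which are not \emph{hyperoctahedral} (\cite{MW}, \cite{Mang}). The hyperoctahedral ones contain the block with colours $\circ\bullet\circ\bullet$ and have no singletons; in their quantum groups the generators are partial isometries, as in \cite{BS}. Among them the group-theoretical categories were treated by Maa{\ss}en \cite{Maa}, and further families were constructed by Mang \cite{Mang}. To our knowledge no description of all of them has been available.

In this paper we give such a description. Following \cite{RW1}, regard a partition as a word in the free group $\F$ on $a_1,a_2,\ldots$, with one generator for each block and exponents given by the colours. The word is a walk in the Cayley tree of $\F$. A \emph{triple} $(N,\parallel,\perp)$ consists of a normal subgroup $N$ of $\F$ and two relations on the edges of the tree, all invariant under translations and identifications of generators. It defines a set of partitions by three requirements: the word belongs to $N$, points of one block traverse $\parallel$-related edges, and points of crossing blocks traverse $\perp$-related edges. Our main result, Theorem \ref{main}, says that \emph{this set is always a category, that every hyperoctahedral category arises in this way, and that it arises from exactly one stable triple}. Stability (Definition \ref{stable}) is the invariance of the relations of an associated group under certain relabellings. It extends the invariance under identification of letters used in \cite{RW1}, and it holds precisely when the triple defines quantum groups (Theorem \ref{QG}).

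Each category has a numerical \emph{type} $(d,\eta,l_-,l_+)$, and we list the types which occur. In several cases the classification takes a simpler form, summarised below.

\vspace*{0.3cm}
\noindent\begin{tabular}{|l|l|l|}\hline
class & categories correspond to & result\\ \hline
all & stable triples & Theorem \ref{main}\\ \hline
any two edges $\perp$-related & relabelling-invariant pairs $(N,\parallel)$ & Proposition \ref{relabel}\\ \hline
type $(0,0,0,0)$ & hereditary sets of words in $\circ,\bullet$ & Theorem \ref{rigid}\\ \hline
type $(d,1,\infty,\infty)$ & level-invariant normal subgroups & Theorem \ref{full}\\ \hline
\end{tabular}
\vspace*{0.3cm}

As in the orthogonal case, the classification is by group-theoretic data, and we do not enumerate these data. Already the group-theoretical categories encode all varieties of groups (\cite{RW1}). The use of words and of identifications of letters comes from Raum and Weber. The new ingredient is to place integer weights on the points of a partition. This turns an arbitrary hyperoctahedral category into a single group, which is then shown to be a semidirect product of a right-angled Artin group by $\F/N$.

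The paper is organised as follows. Section 1 fixes the terminology. In Section 2 we associate to each triple a category and a group, and in Section 3 we prove the classification theorem. Section 4 contains the list of types and the explicit cases. In Section 5 we turn to quantum groups: we present their algebras as crossed products, realise them as quantum groups of isometries of group duals and study coamenability. The last section applies the results to the bulleted partitions of \cite{BS}.

\section{Easy quantum groups - definitions and notation}

In this section we recall categories of partitions and easy quantum groups, and set up the language of walks. We write $[n]=\{1,\ldots,n\}$.

A \emph{partition} is a decomposition of $[k]$, $k\geq 0$, into blocks, together with colours $c_1,\ldots,c_k\in\{+,-\}$ (often drawn as $\circ$, $\bullet$). Two distinct blocks \emph{cross} if there are $s<t<s'<t'$ with $s,s'$ in one of them and $t,t'$ in the other. The following is the one-row form of the definition in \cite{TW1}.

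\begin{deft}
A \emph{category} is a set of partitions which contains the pair with colours $+-$ and is closed under juxtaposition, cyclic rotation, reflection (reversing the order of the points and inverting the colours) and contraction (merging the blocks of two neighbouring points of opposite colours and deleting these two points). Let $\kappa$ be the partition with one block and colours $+-+-$. A category is \emph{hyperoctahedral} if it contains $\kappa$ and does not contain the partition into two singletons with colours $+-$.
\end{deft}

Our arguments apply to all categories containing $\kappa$. For $\bi\in[n]^k$ write $\bi\sim p$ if $\bi$ is constant on the blocks of $p$. Given a matrix $u=(u_{ij})$ over a $C^*$-algebra put $u_{ij}^+=u_{ij}$, $u_{ij}^-=u_{ij}^*$ and $u^c_{\bi\bj}=u^{c_1}_{i_1j_1}\cdots u^{c_k}_{i_kj_k}$.

\begin{deft}[\cite{TW2}]
Let $\cat$ be a category and $n\in\bn$. The \emph{easy quantum group} $\QG_n(\cat)$ is given by the universal $C^*$-algebra generated by the entries of an $n$ by $n$ matrix $u$ such that $u$ and $\bar u$ are unitary and, for all $p\in\cat$ and all $\bi$,
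\begin{equation}\label{easy}
\sum_{\bj\sim p}u^c_{\bi\bj}=\begin{cases}1&\text{if }\bi\sim p,\\0&\text{otherwise.}\end{cases}
\end{equation}
The coproduct is $\Delta(u_{ij})=\sum_l u_{il}\ot u_{lj}$.
\end{deft}

Let $\F$ be the free group on $a_1,a_2,\ldots$, let $\F_n$ be generated by $a_1,\ldots,a_n$, and let $h:\F\to\bz$ be the homomorphism with $h(a_i)=1$. The Cayley tree $\Tree$ of $\F$ has oriented edges $(g,i)$, going from $g$ to $ga_i$. We call $i$ the \emph{index} and $h(g)$ the \emph{level} of $(g,i)$. The group $\F$ acts on $\Tree$ by left translations. Every map $\phi:\bn\to\bn$, called an \emph{identification}, acts on $\F$ by $a_i\mapsto a_{\phi(i)}$ and on edges by $(g,i)\mapsto(\phi(g),\phi(i))$.

A word $w=a_{i_1}^{c_1}\cdots a_{i_k}^{c_k}$, not necessarily reduced, is a walk in $\Tree$ starting at $1$. We always denote by $e_s$ the edge traversed at step $s$. The word is a \emph{labelling} of a partition $p$ if it has the colours of $p$ and its indices are constant on blocks. The labelling is \emph{faithful} if distinct blocks have distinct indices. Thus $w$ is a faithful labelling of exactly one partition, denoted $\ker w$, and all the labellings of $\ker w$ are of the form $\phi(w)$.

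\begin{lem}\label{product}
Let $p$ be a partition of $[k]$ and let $Z_1,\ldots,Z_k$ be elements of a group. Suppose that $Z_s$ and $Z_t$ commute whenever $s,t$ lie in the same block or in crossing blocks, and that $\prod_{s\in B}Z_s=1$ for every block $B$. Then $Z_1\cdots Z_k=1$.
\end{lem}

\begin{proof}
We use induction on $k$. Singletons carry the element $1$ and can be deleted. If any points remain, choose $s<t$ in one block $B$ with $t-s$ minimal. Each point between $s$ and $t$ lies in a block which has a point outside $[s,t]$, so crosses $B$. Hence we may delete $s$ and replace $Z_t$ by $Z_sZ_t$, without changing the product or the hypotheses.
\end{proof}

\section{The category and the group of a triple}

We now introduce the parameters of the classification and attach to each of them a category and a discrete group.

\begin{deft}\label{triple}
A \emph{triple} $\Theta=(N,\parallel,\perp)$ consists of a normal subgroup $N$ of $\F$, an equivalence relation $\parallel$ on the edges of $\Tree$ and a reflexive symmetric relation $\perp$ on these edges, such that:
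\begin{enumerate}
\item $\phi(N)\subset N$ for all identifications $\phi$, and both relations are preserved by translations and identifications;
\item if $e\parallel f$ then $e$ and $f$ have the same index, and $ge\parallel e$ for all $g\in N$;
\item whether $e\perp f$ depends only on the $\parallel$-classes of $e$ and $f$.
\end{enumerate}
We say that $e,f$ are \emph{parallel} if $e\parallel f$ and that they \emph{commute} if $e\perp f$. Triples are ordered by inclusion.
\end{deft}

\begin{deft}
A partition $p$ is \emph{admissible} for $\Theta$ if a faithful labelling $w$ of $p$ satisfies:
\begin{itemize}
\item[(A1)] $w\in N$;
\item[(A2)] $e_s\parallel e_t$ whenever $s,t$ lie in the same block of $p$;
\item[(A3)] $e_s\perp e_t$ whenever $s,t$ lie in crossing blocks of $p$.
\end{itemize}
The set of admissible partitions is denoted by $\cat(\Theta)$.
\end{deft}

By Definition \ref{triple}(1) these conditions then hold for every labelling of $p$.

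\begin{prop}\label{iscat}
For every triple $\Theta$ the set $\cat(\Theta)$ is a category containing $\kappa$. It is hyperoctahedral if and only if $a_1a_2^{-1}\notin N$, and in that case none of its partitions has a singleton.
\end{prop}

\begin{proof}
The walks of the pair and of $\kappa$ are closed and use a single edge. Juxtaposition creates no crossings and translates the second walk. Reflection reverses the walk and translates it. Moving the first letter $x$ of $w$ to the end conjugates $w$, and translates all the edges by $x^{-1}$ except for $e_1$, which is translated by $x^{-1}w$. As $we_1\parallel e_1$, rotation also preserves admissibility.

Consider the contraction of $p$ at points $s,s+1$, lying in blocks $B,B'$. Label $p$ so that $B$ and $B'$ have one index and the other blocks have further distinct indices. Then $e_s=e_{s+1}$. Deleting these two steps gives a faithful labelling of the contracted partition and changes neither the group element nor the remaining edges. All the edges of $B\cup B'$ are parallel to $e_s$, so (A1) and (A2) hold. Place the points on a circle. If another block $C$ crosses neither $B$ nor $B'$, then each of $B,B'$ lies in a single arc between consecutive points of $C$. It is the same arc, since $s$ and $s+1$ are neighbours, so $C$ does not cross $B\cup B'$. This gives (A3).

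Two singletons with colours $+-$ are admissible exactly when $a_1a_2^{-1}\in N$. If some admissible partition has a singleton, then labelling it in turn by $1$ and $2$, with all the other indices fixed, shows that $a_1a_2^{-1}\in N$.
\end{proof}

Let $A(\Theta)$ be the right-angled Artin group with generators $t_e$, indexed by the edges of $\Tree$, and relations $t_e=t_f$ for $e\parallel f$ and $t_et_f=t_ft_e$ for $e\perp f$. The group $\F/N$ acts on it by translations, and we put
\[\Lambda(\Theta)=A(\Theta)\rtimes \F/N.\]
This group is generated by the elements $a_i$ and $t_i:=t_{(1,i)}$, and $t_{(g,i)}=gt_ig^{-1}$. Killing all the generators of $A(\Theta)$ except one or two gives the following facts.
\begin{itemize}
\item[(R1)] If $t_e$ and $t_f$ are conjugate in $A(\Theta)$, then $e\parallel f$.
\item[(R2)] If $e\not\perp f$, then no nonzero power of an $A(\Theta)$-conjugate of $t_e$ commutes with an $A(\Theta)$-conjugate of $t_f$.
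\end{itemize}
In particular $\Theta$ can be read off from $\Lambda(\Theta)$ with its generators.

A \emph{weighted word} is a pair $(w,\ep)$, where $w$ is a word of length $k$ and $\ep\in\bz^k$. In any group with chosen elements $a_i,t_i$ put $t_{(g,i)}=gt_ig^{-1}$ and define its \emph{value} by
\[[w,\ep]=t_{e_1}^{\ep_1}\cdots t_{e_k}^{\ep_k}\,w.\]
A \emph{relation} is a weighted word of value $1$. The \emph{tag} of step $s$ is
\[\tau_s=\lambda_s t_{e_s}\lambda_s^{-1},\qquad\text{where }\lambda_s=t_{e_1}^{\ep_1}\cdots t_{e_{s-1}}^{\ep_{s-1}}.\]
Tags measure the effect of changing the weights: for $\theta\in\bz^k$,
\begin{equation}\label{tags}
[w,\ep+\theta]=\tau_1^{\theta_1}\cdots\tau_k^{\theta_k}\,[w,\ep].
\end{equation}
We write $\delta_s$ for the standard basis vectors. We say that $\ep$ is \emph{balanced} on a partition if it has sum zero on every block.

\begin{lem}\label{admrel}
If $w$ is a labelling of $p\in\cat(\Theta)$ and $\ep$ is balanced on $p$, then $(w,\ep)$ is a relation of $\Lambda(\Theta)$.
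\end{lem}

\begin{proof}
Apply Lemma \ref{product} to $Z_s=t_{e_s}^{\ep_s}$ and use (A1).
\end{proof}

\begin{deft}\label{stable}
A triple $\Theta$ is \emph{stable} if the following holds in $\Lambda(\Theta)$. Whenever $(w,\ep)$ is a relation and $w'$ is obtained from $w$ by changing the indices, so that steps with equal tags receive equal indices, $(w',\ep)$ is also a relation.
\end{deft}

If the $t_i$ are central, then the tag of a step is determined by its index. In this case stability reduces to the invariance of $N$ under identifications, which is the condition used in \cite{RW1}.

\section{The classification theorem}

Throughout this section $\cat$ is a category containing $\kappa$. We first encode $\cat$ in a group and then determine the structure of that group.

Call a weighted word $(w,\ep)$ \emph{$\cat$-trivial} if $w$ is a labelling, not necessarily faithful, of some $q\in\cat$ on which $\ep$ is balanced.

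\begin{lem}\label{group}
There is a group $\Lambda_\cat$, generated by elements $a_i,t_i$ $(i\in\bn)$, whose relations are exactly the $\cat$-trivial weighted words.
\end{lem}

\begin{proof}
Let $\mathbb{B}$ be the free group on symbols $x_{i,m}$, $i\in\bn$, $m\in\bz$. Identify weighted words with words in these symbols: the letter $a_i$ with weight $m$ is $x_{i,m}$, and the letter $a_i^{-1}$ with weight $m$ is $x_{i,-m}^{-1}$.

The $\cat$-trivial words are closed under concatenation, inversion and cyclic rotation. They are closed under inserting $yy^{-1}$, since a pair can be placed anywhere in a partition of $\cat$. They are also closed under deleting $yy^{-1}$. Indeed, these two steps have the same index, opposite colours and opposite weights, so the shorter word is a labelling of the contracted partition and the remaining weights are balanced on it. Hence the $\cat$-trivial words are exactly the words representing the elements of a normal subgroup $M$ of $\mathbb{B}$. Put $\Lambda_\cat=\mathbb{B}/M$, $a_i=x_{i,0}$ and $t_i=x_{i,1}x_{i,0}^{-1}$.

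As $\kappa\in\cat$, the word $x_{i,l}x_{i,0}^{-1}x_{i,m}x_{i,l+m}^{-1}$ lies in $M$. Thus $m\mapsto x_{i,m}x_{i,0}^{-1}$ is a homomorphism into $\Lambda_\cat$, and $x_{i,m}=t_i^ma_i$. It follows that the image of $(w,\ep)$ in $\Lambda_\cat$ is $[w,\ep]$.
\end{proof}

Define $\Theta_\cat=(N,\parallel,\perp)$ by means of $\Lambda_\cat$: let $N$ be the kernel of $\F\to\Lambda_\cat$, let $e\parallel f$ mean $t_e=t_f$, and let $e\perp f$ mean $t_et_f=t_ft_e$. Identifications preserve $\cat$-triviality, so they induce endomorphisms of $\Lambda_\cat$. In a $\cat$-trivial word the total weight of each index is zero, so parallel edges have the same index. Therefore $\Theta_\cat$ is a triple.

\begin{tw}\label{local}
We have $\cat=\cat(\Theta_\cat)$ and $\Lambda_\cat=\Lambda(\Theta_\cat)$. Moreover $\Theta_\cat$ is the smallest triple $\Theta$ such that $\cat\subset\cat(\Theta)$.
\end{tw}

\begin{proof}
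Let $w$ be a faithful labelling of $p\in\cat$. Every balanced weight gives a relation of $\Lambda_\cat$. The zero weight gives (A1). The weight $\delta_s-\delta_{s'}$, with $s,s'$ in one block, gives (A2). The weight $\delta_s+\delta_t-\delta_{s'}-\delta_{t'}$, where $s<t<s'<t'$ exhibit a crossing, then gives (A3). Hence $\cat\subset\cat(\Theta_\cat)$.

If $\cat\subset\cat(\Theta)$, then by Lemma \ref{admrel} there is a homomorphism $\Lambda_\cat\to\Lambda(\Theta)$ preserving the generators. By (R1) and (R2) this implies $\Theta_\cat\subset\Theta$. For $\Theta=\Theta_\cat$ the defining relations of $\Lambda(\Theta)$ hold in $\Lambda_\cat$, so the homomorphism is an isomorphism.

Finally let $w$ be a faithful labelling of $p\in\cat(\Theta_\cat)$. On each block of $p$, say with $m$ points, put the weights $1,\ldots,1,1-m$. They are balanced on $p$, but on no strictly finer partition. By Lemma \ref{admrel} we obtain a relation of $\Lambda(\Theta_\cat)=\Lambda_\cat$, that is a $\cat$-trivial word. So some $q\in\cat$ refines $p$ and has balanced weights. This forces $q=p$.
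\end{proof}

It remains to find which triples have the form $\Theta_\cat$. Call a relation $(w,\ep)$ \emph{primitive} if there is no relation $(w',\ep)$, with the same colours, such that $\ker w'$ is strictly finer than $\ker w$.

\begin{prop}\label{range}
For a triple $\Theta$ the following conditions are equivalent:
\begin{enumerate}
\item $\Theta=\Theta_\cat$ for some category $\cat$ containing $\kappa$;
\item $\Theta$ is stable;
\item $\ker w$ is admissible for every primitive relation $(w,\ep)$ of $\Lambda(\Theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). By Theorem \ref{local} any relation $(w,\ep)$ is $\cat$-trivial, say by means of $q\in\cat$. If $s<s'$ lie in one block of $q$, then $(w,\ep+\delta_s-\delta_{s'})$ is also a relation, so $\tau_s=\tau_{s'}$ by \eqref{tags}. Hence each $w'$ as in Definition \ref{stable} is a labelling of $q$, and $(w',\ep)$ is $\cat$-trivial.

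(2)$\Rightarrow$(3). Let $(w,\ep)$ be a primitive relation. Passing to $\F/N$ gives (A1). By (R1), steps with equal tags have parallel edges, and so equal indices. Giving each tag its own index therefore produces a relation whose partition refines $\ker w$. By primitivity the tags are constant on each block $B$ of $\ker w$, with value $\tau_B$, say. This proves (A2).

Suppose that (A3) fails. Then there are $s<t<s'<t'$, with $s,s'$ in a block $B$ and $t,t'$ in a block $C$, such that $e_s\not\perp e_t$. Put $\theta=\delta_s-\delta_{s'}$. By \eqref{tags} each $(w,\ep+m\theta)$, $m\in\bz$, is a relation. Its tags are the old ones, except that those between $s$ and $s'$ are conjugated by $\tau_B^m$. Let $w'$ be obtained from $w$ by giving one new index to the points of $C$ lying between $s$ and $s'$. For $m\neq0$ the tags of these points differ from the tags of the other points of $C$, by (R2), and from the tags of the points outside $C$, by (R1). By stability $(w',\ep+m\theta)$ is a relation for $m\neq0$. If $\sigma,\sigma'$ are the tags of $s,s'$ in $(w',\ep)$, this means that
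\[\sigma^m\sigma'^{\,-m}\,[w',\ep]=1,\qquad m\neq 0.\]
Comparing $m=1$ and $m=2$ we get $\sigma=\sigma'$, and then $[w',\ep]=1$. This contradicts primitivity.

(3)$\Rightarrow$(1). Put $\cat=\cat(\Theta)$. By Lemma \ref{admrel} the $\cat$-trivial words are relations of $\Lambda(\Theta)$. Conversely, given a relation $(w,\ep)$, choose a primitive relation $(w',\ep)$ such that $q=\ker w'$ refines $\ker w$. Then $q\in\cat$. There is a homomorphism $\Lambda(\Theta)\to\bigoplus_\bn\bz$ with $t_i\mapsto\delta_i$ and $a_i\mapsto0$, so $\ep$ is balanced on $q$. Thus $(w,\ep)$ is $\cat$-trivial. Every product of the generators and their inverses is the value of a weighted word, so $\Lambda(\Theta)=\Lambda_\cat$, and $\Theta=\Theta_\cat$.
\end{proof}

Combining Propositions \ref{iscat} and \ref{range} with Theorem \ref{local}, we obtain the main result.

\begin{tw}\label{main}
The maps $\cat\mapsto\Theta_\cat$ and $\Theta\mapsto\cat(\Theta)$ are mutually inverse, inclusion preserving bijections between the categories of two-coloured partitions containing $\kappa$ and the stable triples. The hyperoctahedral categories correspond to the stable triples with $a_1a_2^{-1}\notin N$.
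\end{tw}

The categories which do not contain $\kappa$ are not hyperoctahedral, and so are covered by \cite{MW} and \cite{Mang}. Together with those results Theorem \ref{main} thus describes all the categories defining unitary easy quantum groups.

\section{Types of categories}

In this section we divide stable triples into explicit types and solve the stability condition in three situations.

Let $\nu$ be an $\bn$-valued function on the edges of $\Tree$. There is a unique orientation preserving graph morphism $\hat\nu:\Tree\to\Tree$ which fixes $1$ and sends each edge $e$ to an edge of index $\nu(e)$. It preserves levels. If $\nu$ is constant on the classes of parallel edges, we call $\hat\nu$ a \emph{relabelling}. A triple is \emph{tame} if any two edges commute.

\begin{prop}\label{relabel}
If $\Theta$ is stable, then all relabellings preserve $N$, $\parallel$ and $\perp$. A tame triple is stable if and only if all relabellings preserve $N$ and $\parallel$.
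\end{prop}

\begin{proof}
By (R1) and stability, a relabelling sends relations to relations. Apply this to walks without weights, to closed walks through $e,f$ with weights $1,-1$, and to closed walks through $e,f,e,f$ with weights $1,1,-1,-1$. This gives the first statement.

In the tame case $A(\Theta)$ is free abelian and $\tau_s=t_{e_s}$, so the changes of indices in Definition \ref{stable} are exactly those induced by relabellings. A weighted word is a relation if and only if it lies in $N$ and has total weight zero on each class of parallel edges. These properties are preserved by any relabelling which preserves $N$ and $\parallel$.
\end{proof}

The relation $\parallel$ is determined by the subgroup
\[K=\{g\in\F:(g,1)\parallel(1,1)\},\]
which is invariant under the identifications fixing $1$. Write $a=a_1$, and let $b,b_1,b_1',b_2,b_2',\ldots$ be distinct generators different from $a$.

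\begin{deft}
The \emph{type} of a stable triple, or of its category, is the quadruple $(d,\eta,l_-,l_+)$ defined as follows. We let $d$ be the least $r\geq1$ with $ab_1\cdots b_{r-1}\in K$, and put $d=0$ if there is none. We put $\eta=1$ if $ab^{-1}\in K$ and $\eta=0$ otherwise. Finally
\begin{align*}
l_-&=\sup\{r\geq0:(b_r\cdots b_1)^{-1}(b_r'\cdots b_1')\in K\},\\
l_+&=\sup\{r\geq0:(ab_1\cdots b_r)(ab_1'\cdots b_r')^{-1}\in K\}.
\end{align*}
\end{deft}

Identifying $b_r$ with $b_r'$ shows that both sets of integers above are intervals. The \emph{segment} spanned by two edges is the shortest path in $\Tree$ containing both. Congruence modulo $0$ means equality.

\begin{tw}\label{types}
The types of hyperoctahedral categories are exactly
\[(0,\eta,l_-,l_+),\qquad(d,0,d-1,d-1),\qquad(d,1,\infty,\infty),\]
where $\eta\in\{0,1\}$, $l_\pm\in\{0,1,\ldots,\infty\}$ and $d\geq1$. The type is $(0,0,0,0)$ if and only if no two distinct edges are parallel.
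\end{tw}

\begin{proof}
Let $d\geq1$, so that $K$ contains $av$ for all positive words $v$ of length $d-1$. Taking quotients of two such elements gives $l_\pm\geq d-1$. If $l_+\geq d$, then cancelling such elements on both sides gives $b_db_d'^{\,-1}\in K$. If $l_-\geq d$, we get similarly $ab_d^{-1}b_d'a^{-1}\in K$. In either case an identification gives $\eta=1$. If $\eta=1$, then $K$ contains all positive words of length $d$. These generate $h^{-1}(d\bz)$, so $l_\pm=\infty$. Hence only the listed types can occur.

Given a quadruple from the list, let $N$ be trivial and let all edges commute. Declare two edges of the same index $i$ and of levels $l,l'$ parallel if $l\equiv l'$ modulo $d$ and the segment they span has the following properties:
\begin{itemize}
\item if $d=0$, all its edges have levels in $[l-l_-,l+l_+]$;
\item if $\eta=0$, all its edges of level congruent to $l$ modulo $d$ have index $i$.
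\end{itemize}
Any connected subgraph containing two edges contains the segment they span, so this is an equivalence relation. In the second item the edges concerned are all parallel to the given ones. Hence the relation is preserved by relabellings, and in particular by identifications. By Proposition \ref{relabel} we obtain a stable triple, and its type is visibly the given one.

If $\parallel$ is trivial, the type is $(0,0,0,0)$. Otherwise choose distinct parallel edges $e,f$ spanning a shortest possible segment. Its inner edges are parallel neither to $e$ nor to each other, so a relabelling can give them arbitrary indices. We may assume that $e=(1,1)$ and that $f$ has level $r\geq0$.

If $r>0$, give the inner edges of level $j$ the letter $b_j$ when $0<j<r$, and the letter $a$ otherwise. We obtain $ab_1\cdots b_{r-1}\in K$, so $d\neq0$. If $r=0$, the segment has inner edges. If one of them has level $0$, give it the letter $b$ and give all the others the letter $a$; this yields $(ab^{-1})^{\pm1}\in K$. Otherwise the levels of the inner edges are all positive or all negative. Give the first one the letter $b_1$ and the others the letter $b_1'$. This yields $l_+\geq1$ or $l_-\geq1$, respectively.
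\end{proof}

We now treat the two extreme types. The \emph{pattern} of a segment is the sequence of colours read along it. A set $R$ of words in $+,-$ is \emph{hereditary} if it contains all words of length at most one and is closed under reflection, under passing to subwords of consecutive letters, and under deleting two neighbouring opposite letters. For a word $\rho$ let $\pi_\rho=\ker(vv^{-1}vv^{-1})$, where $v$ has the colours $\rho$ and distinct indices. These partitions are coloured versions of the partitions $\pi_k$ of \cite{RW2}. Categories of this kind were constructed in \cite{Mang}; the point of the next theorem is that there are no others of this type.

\begin{tw}\label{rigid}
The categories of type $(0,0,0,0)$ are in bijection with the hereditary sets $R$. The category $\cat_R$ is generated by $\{\pi_\rho:\rho\in R\}$. Its triple has trivial $N$ and $\parallel$, and two edges commute if and only if the segment they span has pattern in $R$.
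\end{tw}

\begin{proof}
Let $\cat$ have this type. Then $\parallel$ is trivial, hence so is $N$, and every $\hat\nu$ is a relabelling. By Proposition \ref{relabel}, whether $e\perp f$ depends only on the pattern of the segment. Let $R$ consist of the empty word and the patterns of commuting pairs.

We claim that if $e\perp f$, $e\neq f$, then all the edges of their segment commute. A closed walk $w$ through $e,f,e,f$ with weights $1,1,-1,-1$ is a relation, so it is $\cat$-trivial by means of some $q\in\cat$. Each block of $q$ uses one edge. Hence the two weighted steps on $e$ lie in one block, and so do the two on $f$. Write $w=\phi(w_0)$, with $w_0$ a faithful labelling of $q$. The walk $w_0$ passes through $e_0,f_0,e_0,f_0$, where $\phi(e_0)=e$ and $\phi(f_0)=f$. It therefore visits any two edges of the segment spanned by $e_0,f_0$ alternately. The corresponding blocks cross, so these edges commute. The image of this segment under $\phi$ contains the segment spanned by $e,f$, and the claim follows.

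Thus $R$ is closed under subwords, and clearly under reflection. A relabelling can fold together two neighbouring edges of a segment which are traversed in opposite directions, giving the other edges distinct indices. By the claim, $R$ is therefore closed under deletions.

Conversely let $R$ be hereditary and define $\Theta_R$ as in the statement. To see that it is a triple, take the image of a segment under an identification. Cancel the backtracking among its inner steps, and then drop the first or the last step if it repeats the neighbouring edge. The result is the segment spanned by the images of the end edges, and its pattern is still in $R$. The partitions $\pi_\rho$, $\rho\in R$, are admissible for $\Theta_R$ and include $\kappa$. If $\mathcal D$ is the category they generate, then $\Theta_{\mathcal D}\subset\Theta_R$ by Theorem \ref{local}. The first and the last block of $\pi_\rho$ cross when $\rho$ has length at least two, which gives the opposite inclusion. So $\Theta_R=\Theta_{\mathcal D}$ is stable, and its category is $\mathcal D$.
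\end{proof}

\begin{tw}\label{full}
Let $d\geq0$. The hyperoctahedral categories of type $(d,1,\infty,\infty)$ are tame. They are in bijection with the normal subgroups $N$ of $\F$ such that $N\subset h^{-1}(d\bz)$, $a_1a_2^{-1}\notin N$, and $\hat\nu(N)\subset N$ whenever $\nu(e)$ depends only on the index of $e$ and on its level modulo $d$.
\end{tw}

\begin{proof}
In this type $K$ contains all the elements $a^mba^{-m-1}$, $m\in\bz$, which generate $\ker h$. By the definition of $d$ we get $K=h^{-1}(d\bz)$. So two edges are parallel exactly when they have the same index and congruent levels.

Let $g$ be a word in $a_3,a_4,\ldots$ and choose $m$ so that $y=ga_2a_3^m\in\ker h$. Consider the word $a_1a_1^{-1}\,y\,a_1a_1^{-1}\,y^{-1}$, with weights $1$ and $-1$ on the two letters $a_1$. As $y\in K$, it is a relation, so it is $\cat$-trivial by means of some $q$. The two weighted steps lie in one block of $q$. As there are no singletons, the two steps of index $2$ form another block. These blocks cross, so $(1,1)\perp(g,2)$. Every pair of edges is obtained from such a pair by an identification and a translation. Hence the triple is tame, and the rest follows from Proposition \ref{relabel}.
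\end{proof}

For $d=1$ this recovers the classification of the group-theoretical hyperoctahedral categories (\cite{RW1}, \cite{Maa}).

\section{The quantum groups and their actions on group duals}

Here we show that the three parts of a triple are three kinds of relations in the quantum group.

Call an $n$ by $n$ matrix $u$ \emph{monomial} if its entries are partial isometries and $u,\bar u$ are unitary. Then $(u_{ij}u_{ij}^*)$ and $(u_{ij}^*u_{ij})$ are magic unitaries, that is matrices of projections whose rows and columns sum to $1$ (cf.\ Section 3 of \cite{BS}). Hence the elements $U_i=\sum_ju_{ij}$ are unitary and define a representation $g\mapsto U_g$ of $\F_n$. For an edge $e=(g,i)$ of the Cayley tree of $\F_n$ put
\[P_{e,j}=U_g\,u_{ij}u_{ij}^*\,U_g^*,\qquad P_e=(P_{e,1},\ldots,P_{e,n}).\]
Each $P_e$ is a partition of unity. Since $u_{ij}=P_{(1,i),j}U_i$, for $w=a_{i_1}^{c_1}\cdots a_{i_k}^{c_k}$ we have
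\begin{equation}\label{monom}
u^c_{\bi\bj}=P_{e_1,j_1}\cdots P_{e_k,j_k}\,U_w.
\end{equation}

\begin{lem}\label{key}
Let $u$ be monomial and let $w$ be a labelling of $p$ with indices $\bi\in[n]^k$. Then $\sum_{\bj\sim p}u^c_{\bi\bj}=1$ if and only if $U_w=1$, $P_{e_s}=P_{e_t}$ for $s,t$ in the same block, and $P_{e_s}$ commutes with $P_{e_t}$ for $s,t$ in crossing blocks.
\end{lem}

\begin{proof}
Let $H$ be the compact group of arrays $z=(z_{s,j})\in\bt^{[k]\times[n]}$ such that $\prod_{s\in B}z_{s,j}=1$ for every block $B$ and every $j$. The character $z\mapsto z_{1,j_1}\cdots z_{k,j_k}$ of $H$ is trivial exactly when $\bj\sim p$. In terms of the unitaries $Z_s(z)=\sum_jz_{s,j}P_{e_s,j}$, formula \eqref{monom} therefore gives
\[\sum_{\bj\sim p}u^c_{\bi\bj}=\int_HZ_1(z)\cdots Z_k(z)\,U_w\,dz.\]
An average of a continuous family of unitaries equals $1$ only if all of them equal $1$. So the left side is $1$ if and only if $Z_1(z)\cdots Z_k(z)U_w=1$ for all $z\in H$. The three conditions imply this, by Lemma \ref{product}. Conversely, fix distinct $z_1,\ldots,z_n\in\bt$ and take $z_{s,j}=z_j^{\ep_s}$, where $\ep$ runs over the three kinds of weights used at the start of the proof of Theorem \ref{local}. As $\sum_jz_jP_{e,j}$ determines $P_e$, we obtain the three conditions.
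\end{proof}

\begin{deft}
For a triple $\Theta$ let $B_n(\Theta)$ be the universal $C^*$-algebra generated by the entries of a monomial $n$ by $n$ matrix such that $U_g=1$ for $g\in N\cap\F_n$, $P_e=P_f$ for $e\parallel f$, and $P_e$ commutes with $P_f$ for $e\perp f$.
\end{deft}

Put $\Gamma_n=\F_n/(N\cap\F_n)$. Let $A_n(\Theta)$ be the universal $C^*$-algebra generated by projections $P_{e,j}$ which satisfy the last two families of relations and are such that, at each vertex, both the $n$ outgoing and the $n$ incoming edges give a magic unitary. The group $\Gamma_n$ acts on it by translations. The formula $u_{ij}=P_{(1,i),j}U_i$ identifies $B_n(\Theta)$ with the full crossed product:
\begin{equation}\label{crossed}
B_n(\Theta)=A_n(\Theta)\rtimes\Gamma_n.
\end{equation}

We need some representations of these algebras. Let $\Lambda_r$ be the quotient of $\Lambda(\Theta)$ by the relations $t_e^r=1$. Put $\zeta=\exp(2\pi\sqrt{-1}/r)$ and let $\chi_\alpha(t_i)\in C^*(\Lambda_r)$ be the spectral projection of $t_i$ for the eigenvalue $\zeta^\alpha$. For a finite set $I\subset\bn$ define a matrix indexed by $I\times\bz_r$:
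\begin{equation}\label{torus}
v_{(i,\alpha),(j,\beta)}=\delta_{ij}\,\chi_{\beta-\alpha}(t_i)\,a_i.
\end{equation}
It is monomial and has $U_{(i,\alpha)}=a_i$. As $\Theta$ is invariant under the identification $(i,\alpha)\mapsto i$, it satisfies the relations of $B_{r|I|}(\Theta)$. The Fourier transform of $\bz_r$ conjugates $v$ to the diagonal matrix with entries $t_i^\alpha a_i$. Thus $v$ is a `torus' in the sense of Banica and Patri \cite{BP}.

\begin{tw}\label{QG}
If $\Theta$ is stable, then $C(\QG_n(\cat(\Theta)))=B_n(\Theta)$ for all $n$. Conversely, if for every $n$ the formula $\Delta(u_{ij})=\sum_lu_{il}\ot u_{lj}$ defines a $^*$-homomorphism $B_n(\Theta)\to B_n(\Theta)\ot B_n(\Theta)$, then $\Theta$ is stable.
\end{tw}

\begin{proof}
Let $\Theta$ be stable and $\cat=\cat(\Theta)$. By Lemma \ref{key} the relation \eqref{easy} holds in $B_n(\Theta)$ for $p\in\cat$ and $\bi\sim p$. The matrix $(u^c_{\bi\bj})$ is unitary, so the sums $\xi_\bi=\sum_{\bj\sim p}u^c_{\bi\bj}$ satisfy $\sum_\bi\xi_\bi^*\xi_\bi=|\{\bj:\bj\sim p\}|$. Hence the remaining $\xi_\bi$ vanish.

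In $C(\QG_n(\cat))$, relation \eqref{easy} for $\kappa$ and unitarity give $u_{ij}u_{ij}^*u_{ij}=u_{ij}$, so $u$ is monomial. Fix distinct $z_j\in\bt$ and substitute $U_i$ for $a_i$ and $\sum_jz_jP_{(1,i),j}$ for $t_i$. By Lemmas \ref{key} and \ref{product}, every $\cat$-trivial word with indices in $[n]$ takes the value $1$. Since $\Lambda_\cat=\Lambda(\Theta)$, the defining relations of $B_n(\Theta)$ follow.

For the converse we check condition (3) of Proposition \ref{range}. Let $(w,\ep)$ be a primitive relation, with indices $i_s\in[m]$, and let $p=\ker w$. Choose $r>\sum_s|\ep_s|$. By the normal form theorem for graph products of groups (\cite{Green}), a word with weights $\ep$ is a relation of $\Lambda_r$ only if it is a relation of $\Lambda(\Theta)$.

Take $n=2mr$ and index the matrices by $[m]\times\bz_2\times\bz_r$. Let $v$ be the matrix \eqref{torus} whose cyclic coordinate is the second one, and $v'$ the one whose cyclic coordinate is the third. Their entries lie in $C^*(\Lambda_2)$ and $C^*(\Lambda_r)$, respectively. Put $z_{(i,\gamma,\alpha)}=\zeta^\alpha$, and for a multi-index $\bx$ let
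\[F_\bx=\sum_\by z_{y_1}^{\ep_1}\cdots z_{y_k}^{\ep_k}\,u^c_{\bx\by}\in B_n(\Theta).\]
By \eqref{monom} this is the value of the word with indices $\bx$ and weights $\ep$, under the substitution $a_x\mapsto U_x$, $t_x\mapsto\sum_yz_yP_{(1,x),y}$. For $\bx=((i_s,0,0))_s$ we thus have $F_\bx=1$, and so
\[1\ot1=\Delta(F_\bx)=\sum_\by u^c_{\bx\by}\ot F_\by.\]
Apply $v$ to the first factor and $v'$ to the second. Only the terms $\by=((i_s,\gamma_s,0))_s$ survive. For these, $v'$ sends $F_\by$ to the value in $\Lambda_r$ of the word with indices $(i_s,\gamma_s)$ and weights $\ep$. The partition of this word refines $p$, so by primitivity the value is $1$ exactly when $\by\sim p$. Applying the canonical trace of $C^*(\Lambda_r)$ we get $\sum_{\by\sim p}v^c_{\bx\by}=1$. By Lemma \ref{key}, in $\Lambda_2$ we have $w=1$, the elements $t_{e_s}$ are constant on blocks, and those of crossing blocks commute. As before, killing all but two generators shows that these are the conditions (A1)--(A3).
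\end{proof}

From now on $\Theta$ is stable and $\QG_n=\QG_n(\cat(\Theta))$. The next result shows that the link between liberation and quantum isometries found in \cite{BS} is a general feature of hyperoctahedral categories.

\begin{cor}
If $\cat(\Theta)$ is hyperoctahedral, then $\Phi(a_i)=\sum_ju_{ij}\ot a_j$ defines a faithful left action of $\QG_n$ on $C^*(\Gamma_n)$, which preserves the canonical trace and the word length.
\end{cor}

\begin{proof}
The matrix \eqref{torus} with $r=1$ gives a morphism $\pi:C(\QG_n)\to C^*(\Gamma_n)$, $\pi(u_{ij})=\delta_{ij}a_i$. Then $\Phi(g)=(\mathrm{id}\ot\pi)\Delta(U_g)$ is a well defined $^*$-homomorphism, and the action identity holds on the generators. The action is faithful because the $a_j$ are distinct in $\Gamma_n$. As $(\pi\ot\mathrm{id})\Phi(g)=g\ot g$, only scalars are fixed. The invariant state obtained by averaging over $\QG_n$ must, by the same formula, be the canonical trace. Finally $\Phi$ preserves the span of each ball in $\Gamma_n$. Being unitary for the trace, it preserves the span of each sphere.
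\end{proof}

\begin{cor}
The quantum groups $\QG_n$ are coamenable for all $n$ if and only if $\Theta$ is tame and all the groups $\Gamma_n$ are amenable.
\end{cor}

\begin{proof}
If $\Theta$ is tame, then $A_n(\Theta)$ is commutative. If moreover $\Gamma_n$ is amenable, then $C(\QG_n)$ is nuclear by \eqref{crossed}, so $L^\infty(\QG_n)$ is injective. For a compact quantum group of Kac type this implies coamenability (\cite{Ruan}).

Conversely, coamenability passes to closed quantum subgroups (\cite{Tom}). By \eqref{torus}, the dual of the subgroup of $\Lambda_3$ generated by $a_i,t_i$, $i\leq m$, is a quantum subgroup of $\QG_{3m}$. So these subgroups are amenable. They contain $\Gamma_m$, and if two edges do not commute then for large $m$ they contain the free product $\bz_3\star\bz_3$.
\end{proof}

\section{Bulleted partitions}

We end with the setting of \cite{BS}. There the colours of a partition are defined only up to inversion within each block, and the resulting categories describe quantum subgroups of $O^+(p,0)$. In our language a \emph{bulleted category} is a category closed under inverting the colours of any one block. Let $\iota$ be the automorphism of $\F$ which inverts $a_1$ and fixes the other generators. It acts on $\Tree$, reversing the edges of index $1$.

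\begin{tw}
The bulleted categories containing $\kappa$ are in bijection with the stable triples invariant under $\iota$. Those of type $(0,0,0,0)$ are the categories $\cat_{R_k}$, $1\leq k\leq\infty$, where $R_k$ consists of all words of length at most $k$.
\end{tw}

\begin{proof}
Inverting the block of index $1$ in a faithful labelling transforms the walk by $\iota$. So an invariant triple gives a bulleted category. Conversely let $\cat$ be bulleted. Inverting the colours of all steps of index $1$, and keeping the weights, preserves $\cat$-triviality. In the notation of Lemma \ref{group} this operation is $x_{1,m}\mapsto x_{1,-m}^{-1}$, so it induces an automorphism of $\Lambda_\cat$. This automorphism sends $a_1$ to $a_1^{-1}$ and $t_1$ to $a_1^{-1}t_1a_1$. It therefore extends $\iota$ and sends each $t_e$ to $t_{\iota(e)}$, so $\Theta_\cat$ is invariant.

Inverting one block of $\pi_\rho$ changes one letter of $\rho$. Hence, in Theorem \ref{rigid}, the set $R$ gives a bulleted category exactly when membership in $R$ depends only on the length.
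\end{proof}

The first of these categories, $\cat_{R_1}$, consists of the noncrossing partitions whose blocks are even and have alternating colours. By Theorem 4.1 of \cite{BS} it is the category of $H^+(p,0)$, the quantum isometry group of the dual of the free group on $p$ generators.

\end{document}
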